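\documentclass{article}

\begin{document}

\title{A short proof of Donaldson's estimate for constrained two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\section{Background}

On an oriented four-manifold $X$ the square of a $2$-form is a multiple of a
volume form. Each fibre of the bundle $\Lambda^{2}$ therefore carries a
quadratic form, defined up to positive scale, with three positive and three
negative directions. When $X$ is compact and without boundary, as we assume
throughout, Stokes' theorem gives
\begin{equation} \int_{X} da\wedge da=0 \label{eq:stokes}\end{equation}
for every $1$-form $a$. So a non-zero exact form cannot be confined to the
negative directions.

Donaldson \cite{D} built a class of nonlinear elliptic equations on this fact.
A {\it constraint manifold} is a smooth submanifold
${\cal P}\subset\Lambda^{2}$ which fibres over $X$, with $3$-dimensional fibres
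${\cal P}_{x}$. It has {\it negative tangents} if $\tau\wedge\tau<0$ for every
non-zero $\tau$ tangent to a fibre ${\cal P}_{x}$. The equations, for a smooth
$2$-form $\omega$, are
\begin{equation} d\omega=0,\qquad \omega(x)\in{\cal P}_{x}\ \ \mbox{for all } x\in X.
\label{eq:main}\end{equation}
They include the Calabi-Yau equation on a complex or almost-complex surface.

The main analytical result of \cite{D}, its Proposition 2, is an {\it a priori}
estimate for all derivatives of a bounded solution whose mean-square
oscillation on small balls lies below a fixed threshold. In this note we give a
short proof. Besides (\ref{eq:stokes}) and calculus, we use only the Sobolev
inequality on a ball in ${\bf R}^{4}$,
\begin{equation} \sup|f|\leq C\Vert f\Vert_{L^{2}_{3}}, \label{eq:sob}\end{equation}
where $C$ depends on the radius and $L^{p}_{k}$ is the space of functions with
$k$ derivatives in $L^{p}$.

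The idea is to work at the largest length scale on which the first three
derivatives of $\omega$ have size at most one. On that scale the equation
behaves like a linear one, and integration by parts bounds each derivative by
the oscillation. If the oscillation is small, the first three derivatives have
size at most one half, and the scale could have been taken larger. So the scale
can be increased for as long as the hypothesis on the oscillation applies.

We fix a Riemannian metric $g_{0}$ on $X$, with Levi-Civita connection $\nabla$,
a constraint manifold ${\cal P}$ with negative tangents, and a number $K>0$. As
in Section 4 of \cite{D}, the set
$$ {\cal P}_{K}=\{\Omega\in{\cal P}:|\Omega|\leq K\} $$
is taken to be compact; this is automatic when ${\cal P}$ is closed in
$\Lambda^{2}$. All constants may depend on $g_{0}$, ${\cal P}$ and $K$.

\section{An inequality for exact forms}

For a smooth map $F$ from the total space of $\Lambda^{2}$ to a Euclidean
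space, and $\Omega\in\Lambda^{2}_{x}$, we write $F'_{\Omega}$ for the derivative
of $F$ at $\Omega$ along the fibre. It is a linear map defined on
$\Lambda^{2}_{x}$.

\begin{lem}
There are a smooth, compactly supported map $F:\Lambda^{2}\rightarrow{\bf R}^{n}$
vanishing on ${\cal P}$, and a constant $C$, such that
$$ \Vert da\Vert_{L^{2}}\leq C\,\Vert F'_{\omega}(da)\Vert_{L^{2}} $$
for every $2$-form $\omega$ with values in ${\cal P}_{K}$ and every $1$-form $a$
on $X$.
\end{lem}

Cover ${\cal P}_{K}$ by finitely many open sets $U_{i}\subset\Lambda^{2}$, in
each of which ${\cal P}$ is the zero set of a submersion
$f_{i}:U_{i}\rightarrow{\bf R}^{3}$. Choose smooth functions $\chi_{i}$,
compactly supported in $U_{i}$ and with no common zero on ${\cal P}_{K}$, and
put $F=(\chi_{1}f_{1},\chi_{2}f_{2},\dots)$. Then $F$ vanishes on ${\cal P}$,
and for $\Omega\in{\cal P}_{K}$ the kernel of $F'_{\Omega}$ is the tangent space
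to the fibre of ${\cal P}$ through $\Omega$.

Consider the compact set of pairs $(\Omega,\tau)$, where $\Omega\in{\cal P}_{K}$
and $\tau$ is a unit $2$-form at the same point of $X$. The subsets on which
$$ N^{2}|F'_{\Omega}\tau|^{2}-\frac{\tau\wedge\tau}{{\rm vol}}>0 $$
are open and increase with $N$. They cover the set, because $F'_{\Omega}\tau=0$
implies $\tau\wedge\tau<0$. So one value of $N$ serves for all pairs, and the
left hand side then has a positive lower bound $\kappa$. By homogeneity,
$$ \kappa|\tau|^{2}\,{\rm vol}\leq N^{2}|F'_{\Omega}\tau|^{2}\,{\rm vol}-\tau\wedge\tau $$
for $\tau$ of any length. The lemma follows on taking $\Omega=\omega(x)$,
$\tau=da(x)$ and integrating over $X$, using (\ref{eq:stokes}).

\section{Regularity theory}

Let $\omega$ be a solution of (\ref{eq:main}) with $|\omega|\leq K$. Fix
$r_{1}\in(0,1]$ smaller than the injectivity radius of $g_{0}$. For
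$\xi\in\Lambda^{2}_{x}$, let $\hat{\xi}$ be the form on the geodesic ball
$B(x,r_{1})$ obtained from $\xi$ by radial parallel transport. For
$0<r\leq r_{1}$ define
$$ {\rm osc}(x,r)=\min_{|\xi|\leq K}
\left(r^{-4}\int_{B(x,r)}|\omega-\hat{\xi}|^{2}\right)^{1/2}. $$
The hypothesis in \cite{D} concerns the particular choice $\xi=\omega(x)$, for
which $\hat{\xi}$ is written $\hat{\omega}$.

\begin{lem}
There are constants $C_{1},C_{2},\dots$, independent of $\omega$, $x$ and
$r\leq r_{1}$, such that if
$$ r^{j}|\nabla^{j}\omega|\leq 1\ \ \mbox{on } B(x,r)\ \ \mbox{for } j=1,2,3, $$
then for every $k\geq 1$
$$ r^{k}|\nabla^{k}\omega(x)|\leq C_{k}\left({\rm osc}(x,r)+r\right). $$
\end{lem}

We first transfer the problem to the unit ball $B\subset{\bf R}^{4}$. Take
normal coordinates $z$ centred at $x$, and write the map of Lemma 1 as $F(z,w)$,
where $w\in\Lambda^{2}{\bf R}^{4}$. By compactness, $F$, the metric, its inverse
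and each of their derivatives are bounded for $|z|\leq r_{1}$, uniformly over
all such charts. Put
$$ u(y)=\sum_{i<j}\omega_{ij}(ry)\,dy_{i}\wedge dy_{j},\qquad y\in B. $$
We use Euclidean norms on $B$, and write $F'$ for $\partial_{w}F(ry,u(y))$. Then
\begin{equation} du=0,\qquad F(ry,u(y))=0. \label{eq:scaled}\end{equation}
The two sides of the inequality in Lemma 1 scale in the same way, so
\begin{equation} \Vert da\Vert_{L^{2}(B)}\leq C\Vert F'(da)\Vert_{L^{2}(B)}
\label{eq:local}\end{equation}
for all $1$-forms $a$ compactly supported in $B$. In coordinates,
$\nabla^{j}\omega$ differs from $\partial^{j}\omega$ by a linear combination of
lower derivatives with bounded coefficients. Hence
\begin{equation} \left|r^{j}(\nabla^{j}\omega)(ry)-\partial^{j}u(y)\right|
\leq C(j)\,r\sum_{i<j}|\partial^{i}u(y)|. \label{eq:compare}\end{equation}
Taking $j=1,2,3$ in turn, we see from the hypothesis that
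$\Vert u\Vert_{C^{3}(B)}\leq C$.

Set $E={\rm osc}(x,r)+r$, and note that $E\leq C$. Let $\xi$ realise the minimum
defining ${\rm osc}(x,r)$, and let $c$ be the constant form on $B$ with the same
coefficients as $\xi$. On $B(x,r)$ the coefficients of $\hat{\xi}$ are within
$Cr$ of these, so $\Vert u-c\Vert_{L^{2}(B)}\leq CE$. We claim that for all
$k\geq 0$ and $0<s<1$
\begin{equation} \Vert u-c\Vert_{L^{2}_{k}(B_{s})}\leq C(k,s)\,E, \label{eq:claim}\end{equation}
where $B_{s}$ is the concentric ball of radius $s$.

We have just checked the case $k=0$. Let $k\geq1$ and assume the claim for $k-1$
and all radii. Choose $t\in(s,1)$ and a cut-off function $\beta$, supported in
$B_{t}$ and equal to $1$ on $B_{s}$. Any partial derivative $\rho$ of $u$ of
order $k$ has the form $\partial_{i}\sigma$, where $\sigma$ is a partial
derivative of $u-c$ of order $k-1$. Since $\sigma$ is closed, Cartan's formula
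gives $\rho=d(\iota\sigma)$, where $\iota$ is contraction with
$\partial/\partial y_{i}$. Apply (\ref{eq:local}) to $a=\beta\,\iota\sigma$, for
which $da=\beta\rho+d\beta\wedge\iota\sigma$. We obtain
$$ \Vert\rho\Vert_{L^{2}(B_{s})}\leq
C\left(\Vert F'\rho\Vert_{L^{2}(B_{t})}+\Vert\sigma\Vert_{L^{2}(B_{t})}\right). $$
The last term is at most $CE$, by the inductive hypothesis. To estimate
$F'\rho$, apply the same $k$ derivatives to the second equation in
(\ref{eq:scaled}). By the chain rule, $-F'\rho$ is a finite sum of terms of the
form
$$ r^{l}\,(\partial_{z}^{l}\partial_{w}^{m}F)(ry,u)
\left[\partial^{j_{1}}u,\dots,\partial^{j_{m}}u\right], $$
where $l+j_{1}+\dots+j_{m}=k$ and $k-1\geq j_{1}\geq\dots\geq j_{m}\geq1$. If
$m=0$ then $l=k\geq 1$, and the term is bounded by $Cr\leq CE$. If $m\geq1$, the
first factor $\partial^{j_{1}}u$ has norm at most $CE$ in $L^{2}(B_{t})$, by the
inductive hypothesis. Every other factor has some order $j\leq k/2$, and is
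uniformly bounded on $B_{t}$ for one of two reasons.
\begin{itemize}
\item If $j\leq3$, we use the bound on $\Vert u\Vert_{C^{3}(B)}$.
\item If $j\geq4$, then $j+3\leq 2j-1\leq k-1$, and we use (\ref{eq:sob}) and
the inductive hypothesis.
\end{itemize}
Thus $\Vert F'\rho\Vert_{L^{2}(B_{t})}\leq CE$, which establishes
(\ref{eq:claim}).

Finally, (\ref{eq:claim}) and (\ref{eq:sob}) on $B_{1/2}$ give
$|\partial^{k}u(0)|\leq C(k)E$ for all $k\geq1$. Inserting this in
(\ref{eq:compare}) at $y=0$, and using $r\leq E\leq C$, proves the lemma.

\

We can now state and prove Donaldson's estimate.

\begin{prop}
Let ${\cal P}$ be a constraint manifold with negative tangents and let $K>0$.
There are positive constants $\gamma,A_{1},A_{2},\dots$, depending only on
${\cal P}$, $K$ and $g_{0}$, for which the following holds. Let $r_{0}>0$, and
let $\omega$ be a solution of (\ref{eq:main}) with $|\omega|\leq K$ and
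$$ {\rm osc}(x,r)^{2}\leq\gamma\ \ \mbox{for all } x\in X,\ r\leq\min(r_{0},r_{1}). $$
Then for every $k\geq1$
$$ \sup_{X}|\nabla^{k}\omega|\leq A_{k}\min(r_{0},1)^{-k}. $$
In particular, if a solution with $|\omega|\leq K$ satisfies
$\int_{B(x,r)}|\omega-\hat{\omega}|^{2}\leq\gamma r^{4}$ on all embedded balls of
radius $r\leq r_{0}$, then
$\Vert\omega\Vert_{L^{p}_{k}}\leq C(k,p,K,{\cal P},r_{0})$ for all $k$ and $p$.
\end{prop}

With the constants of Lemma 2, choose $\epsilon\in(0,r_{1}]$ so that
$C_{j}\epsilon\leq 1/4$ for $j=1,2,3$. Put $\gamma=\epsilon^{2}$ and
$R=\min(r_{0},\epsilon)$. Since $\omega$ is smooth and $X$ is compact, there is
a largest $r\in(0,R]$ such that
\begin{equation} r^{j}\sup_{X}|\nabla^{j}\omega|\leq1\ \ \mbox{for } j=1,2,3.
\label{eq:scale}\end{equation}
Lemma 2 applies with this $r$ at every point of $X$, and gives
\begin{equation} r^{k}\sup_{X}|\nabla^{k}\omega|\leq 2C_{k}\epsilon
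\ \ \mbox{for all } k\geq1. \label{eq:final}\end{equation}
For $k=1,2,3$ the right hand side is at most $1/2$. So the three inequalities
(\ref{eq:scale}) are strict, and the maximality of $r$ forces $r=R$. Since
$R\geq\epsilon\min(r_{0},1)$, the proposition follows from (\ref{eq:final}),
with $A_{k}=2C_{k}\epsilon^{1-k}$.

\section{Discussion}

\subsection{Families of constraints}

For the continuity method it matters that the estimates in \cite{D} are uniform
in families, and the same is true here. The constraint enters the proof only
through the constant in Lemma 1 and the bounds on the derivatives of $F$. Let
${\cal P}^{(t)}$ be a continuous family over a compact parameter space. By this
we mean that local defining functions can be chosen to vary continuously with
$t$ in $C^{\infty}$, and that the union of the sets
$\{t\}\times{\cal P}^{(t)}_{K}$ is compact. Carrying out the proof of Lemma 1 on
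this union makes all the constants, including $\gamma$, independent of $t$.

\subsection{Comparison with the original proof}

The argument in \cite{D} has four stages.
\begin{enumerate}
\item A global $L^{2}$ bound on $\nabla\omega$.
\item A Morrey-type bound on $\nabla\omega$, obtained from a Poincar\'e lemma with
$L^{2}$ estimates and an iteration over dyadic scales.
\item An $L^{p}$ bound on $\nabla\omega$, obtained from Calder\'on-Zygmund theory
for perturbations of $d^{+}$ and a continuity argument.
\item A bootstrapping argument for the higher derivatives, which is left to the
reader.
\end{enumerate}
Our Lemma 2 is a version of the fourth stage, carried out in $L^{2}$ and keeping
track of the linear dependence on $u-c$. The choice of scale (\ref{eq:scale})
then replaces the first three stages. No auxiliary equation is solved, and
neither $L^{p}$ nor Schauder estimates are needed.

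The proof also gives a little more. The dependence on $r_{0}$ is explicit, and
the hypothesis is on the mean oscillation in the usual BMO sense, since the
minimising $\xi$ is the average of $\omega$ in a radially parallel frame. With
the choice $\xi=\omega(x)$, a comparison of overlapping balls bounds the
pointwise oscillation. For that hypothesis one could shorten the original proof
by starting at the third stage, but one would still need the Calder\'on-Zygmund
theory and the bootstrapping.

\subsection{Sources and related results}

The idea of applying (\ref{eq:stokes}) to derivatives of $\omega$, which are
exact by Cartan's formula, is Donaldson's, as is its localisation by a cut-off
function (\cite{D}, Lemmas 1 and 3). The algebraic step in our Lemma 1 is a
uniform version of Finsler's lemma on quadratic forms \cite{F}. Rescaling a
smooth solution so that its derivatives have unit size is a familiar way of
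proving $\epsilon$-regularity theorems; see Schoen \cite{S} for harmonic maps
and White \cite{Wh} for mean curvature flow. Our contribution is to observe
that, with three derivatives normalised, Donaldson's integration by parts
suffices for the whole proof.

The closest general result we know is that of Irving \cite{I}, who extends work
of R. Moser and of Campos Cordero. He proves regularity for Legendre-Hadamard
elliptic systems when the gradient is small in BMO, using a Fefferman-Stein
inequality, harmonic approximation and an excess-decay iteration. His theorem
applies to weak solutions. Proposition 1, like the result of \cite{D}, is an
{\it a priori} estimate for smooth solutions, and smoothness is used in choosing
the scale (\ref{eq:scale}).

For the Calabi-Yau constraint of a tamed almost-complex structure, an
$L^{\infty}$ bound alone controls all derivatives, by work of Weinkove \cite{We}
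and Tosatti, Weinkove and Yau \cite{TWY}. A local estimate of Evans-Krylov type
is given in \cite{TWWY}. These arguments use the special form of that equation.
We do not address whether the hypothesis on the oscillation can be removed for a
general constraint.

\end{document}
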